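\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\bC}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\fl}{\mathfrak l}\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}\newcommand{\fP}{\mathfrak P}\newcommand{\fQ}{\mathfrak Q}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\sgn}{sgn}
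\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[BSD for the Fermat quintic and septic]{The Birch and Swinnerton-Dyer conjecture for the Fermat curves of degree $5$ and $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Birch and Swinnerton-Dyer conjecture, including the exact formula for the central value, for the Jacobians of the Fermat curves of degree $5$ and $7$. The essential cases are the Jacobians of $y^2+y=x^5$ and $y^2+y=x^7$, which are absolutely simple of dimension $2$ and $3$. We show that their Tate--Shafarevich groups are trivial. The main ingredients are a Heegner point on the Fermat curve and one value of the theta function of the Jacobian. This value gives the central $L$-value, and it also gives a lower bound for heights, which shows that the Heegner point is indivisible at the primes where this is needed.
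\end{abstract}

\maketitle

\section{Introduction}

Faddeev \cite{Fad} proved that the Jacobian of the Fermat curve
\[
\cF_\ell : X^\ell+Y^\ell=1
\]
has finitely many rational points for $\ell=5$ and $\ell=7$. Gross and Rohrlich \cite{GR} showed that it has infinitely many for every prime $\ell>7$. In Faddeev's two cases, the conjecture of Birch and Swinnerton-Dyer (BSD) predicts the order of the Tate--Shafarevich group. The factors of these Jacobians are of $\mathrm{GL}_2$-type over a totally real field, so the finiteness of this group is accessible through Heegner points \cite{KL,Zha,Nek}. Those theorems do not determine its order.

In this paper we determine the order and prove the conjecture. Throughout, BSD means the full statement: the equality of ranks, the finiteness of $\Sha$, and the formula for the leading term.

\begin{theorem}\label{main:hyper}
Let $\ell\in\{5,7\}$, let $J/\Q$ be the Jacobian of $C:y^2+y=x^\ell$, and let $\Omega$ be its real N\'eron period. Then all Tamagawa numbers of $J$ are $1$, and
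\[
J(\Q)\cong\Z/\ell\Z,\qquad \Sha(J/\Q)=0,\qquad L(J,1)=\frac{\Omega}{\ell^2}.
\]
In particular, BSD holds for $J$.
\end{theorem}

As an application, we obtain the conjecture for the Fermat curves themselves.

\begin{theorem}\label{main:Fermat}
Let $\ell\in\{5,7\}$. Then BSD holds for the Jacobian of $\cF_\ell$ over $\Q$, and over every subfield of $\Q(\zeta_\ell)$.
\end{theorem}

The Fermat cubic is covered by \cite{BF}. Hence BSD holds for every Fermat curve of prime degree whose Mordell--Weil group over $\Q$ is finite.

We compare this with earlier results. Extending work of Rubin, Burungale and Flach \cite{BF} proved BSD in analytic rank zero for abelian varieties with complex multiplication defined over an imaginary quadratic field. Their proof uses elliptic units, and these varieties are geometrically isogenous to powers of elliptic curves. A proof for all elliptic curves over $\Q$ of Selmer corank at most one is announced in \cite{OA}. The first absolutely simple examples of dimension greater than one are due to Keller and Stoll \cite{KS}. They are abelian surfaces that are quotients of $J_0(N)$. The two varieties in Theorem \ref{main:hyper} are absolutely simple and have $\mathrm{End}_\Q(J)=\Z$, so they are not quotients of any $J_1(N)$. To our knowledge, BSD was not previously known for an absolutely simple abelian threefold, or for an absolutely simple CM abelian variety of dimension greater than one.

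The primes $2$ and $\ell$ can be treated by descent. For the other primes we use the point $P=[(-1,\omega)-\infty]\in J(\Q(\omega))$, where $\omega=e^{2\pi i/3}$. It comes from the sixth roots of unity on $\cF_\ell$, which were used in \cite{GR} for the non-hyperelliptic quotients.

\begin{theorem}\label{main:Heegner}
Let $\ell\in\{5,7\}$ and let $p\nmid 2\ell$ be a prime. Then
\begin{itemize}
\item[(i)] $P$ is not divisible by $p$ in $J(\Q(\omega))$, and
\item[(ii)] the Selmer group $\Sel_p(J/\Q)$ is trivial.
\end{itemize}
\end{theorem}

\section{Notation and outline of the proof}\label{sec:outline}

Fix $\ell\in\{5,7\}$. Put $g=(\ell-1)/2$, $e(z)=e^{2\pi iz}$, $\zeta=e(1/\ell)$, $K=\Q(\zeta)$ and $F=K\cap\R$. Let
\[
\delta=\zeta-\zeta^{-1},\qquad \fl=\delta\cO_K,\qquad \varpi=\delta\bar\delta,\qquad \fp=\varpi\cO_F .
\]
Let $\sigma_k(\zeta)=\zeta^k$, let $\Phi=(\sigma_1,\dots,\sigma_g):K\to\bC^g$, and let $N_\Phi=\prod_{k\le g}\sigma_k$.

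We use the following standard facts. The field $K$ has class number one and $F$ has narrow class number one, so totally positive units of $F$ are squares. We have $\cO_K=\cO_F[\zeta]$ and $\cO_K^\times=\mu_\ell\times\cO_F^\times$, and this group maps onto $(\cO_K/\fl^2)^\times$. The discriminants of $K$ and $F$ are $\pm\ell^{2g-1}$ and $\ell^{g-1}$. Their inverse differents are generated by $\delta/\ell$ and $\varpi/\ell$. If $\epsilon$ is the Legendre symbol modulo $\fp$, then the character of $K/F$ is $\epsilon_{K/F}((a))=\epsilon(a)\sgn\Nm(a)$.

Let $\iota$ be the hyperelliptic involution of $C$, and put
\[
Q_0=(0,0),\quad Q_1=(-1,\omega),\quad P_0=[Q_0-\infty],\quad P=[Q_1-\infty],\quad
\eta_k=\frac{x^{k-1}dx}{2y+1}\quad(1\le k\le g).
\]
The automorphism $(x,y)\mapsto(\zeta x,y)$ gives $J$ complex multiplication by $\cO_K$, of the primitive type $\Phi$. Since $\operatorname{div}(y)=\ell Q_0-\ell\infty$, the point $P_0$ generates $J[\fl]$. Also $\bar P=-P$. Let $\Theta\subset J$ be the symmetric divisor of classes $[D-(g-1)\infty]$ with $D\ge0$, and let $\hh$ be the N\'eron--Tate height attached to $\Theta$.

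The Frobenius at a prime $\fQ\ne\fl$ of $K$ acts on $J$ through a Jacobi sum $\psi(\fQ)\in\cO_K$. We have $L(J,s)=L(\psi,s)$, and
\begin{equation}\label{eq:psi}
\psi((a))=\prod_{k=1}^g\sigma_k^{-1}(a)\qquad\text{for } a\equiv1 \pmod{\fl^2}
\end{equation}
(cf. \cite{Wei}, \cite[\S3]{GR}). We need three consequences.
\begin{itemize}
\item[(a)] The type $\{\sigma_k^{-1}\}$ is $\sigma_3\Phi$ for $\ell=5$ and $\sigma_4\Phi$ for $\ell=7$, so it is a Galois translate of $\bar\Phi$. Hence $L(J,1+s)=\sum N_\Phi(a)^{-1}\Nm(a)^{-s}$, where the sum is over the ideals $(a)$ with $a\equiv1\pmod{\fl^2}$.
\item[(b)] For $p\ne\ell$, the inertia group of $K$ at $\fl$ acts on $T_pJ$ through $\mu_{2\ell}$, and it maps onto $\mu_{2\ell}$. Indeed, the product in \eqref{eq:psi} is $-1$ at a real unit of norm $-1$, and it is a primitive $\ell$-th root of unity at $\zeta$.
\item[(c)] For $a\in\cO_F$ prime to $\fp$ we have $\psi((a))=\epsilon(a)\Nm_{F/\Q}(a)$. So for a prime $q\equiv-1\pmod\ell$, the Frobenius endomorphism of $J$ over $\F_q$ satisfies $\Fr^2=-q$.
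\end{itemize}

For a theta divisor on a complex abelian variety, let $\varrho$ be the squared norm of a section defining it, for a metric with translation invariant curvature. We scale $\varrho$ to have mean value $1$. The following formula of Moret-Bailly and Bost will be used to compute one value of $\varrho$.

\begin{theorem}[{\cite{MB}, \cite[\S4.2]{Bos}}]\label{thm:Bost}
Let $A$ be an abelian variety of dimension $g$ with everywhere good reduction over a number field $k$. Let $\Theta$ be an effective symmetric divisor defining a principal polarization. For $R\in A(k)\setminus\Theta$, let $i_v(R)$ be the intersection number at $v$ of the closures of $R$ and $\Theta$ in the N\'eron model. Then
\[
\hh(R)=\frac1{[k:\Q]}\Big(\sum_{v\nmid\infty} i_v(R)\log\Nm v-\frac12\sum_{\sigma:k\to\bC}\log\varrho_\sigma(R)\Big)-\frac12h_{\rm Fal}(A)-\frac g4\log2\pi,
\]
where the Faltings height is normalized by $\|\eta\|^2=(2\pi)^{-g}|\int\eta\wedge\bar\eta|$.
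\end{theorem}

Here is the plan, together with the origin of the methods.
\begin{enumerate}
\item In Section \ref{sec:value} we express both $L(J,1)$ and $\Omega$ through $\varrho(gP_0)$. Formulas that give central Hecke $L$-values as squares of theta values are due to Yang \cite{Yan} and Rodriguez Villegas--Yang \cite{RY}. The curves $y^2=x^5+A$ are treated by Stoll--Yang \cite{SY}. We give a direct proof of the case we need, with its exact constant.
\item In Section \ref{sec:height} we bound $\varrho$ by a positive Gaussian sum and find that $\varrho(gP_0)$ is within a factor $g$ of its maximum. This gives a lower bound for heights, and Theorem \ref{main:Heegner}(i) follows.
\item In Section \ref{sec:Selmer} we compute the Selmer groups. The result at $\ell$ is Faddeev's (cf. \cite{McC}). The curves $\cF_5$ and $\cF_7$ are uniformized by subgroups of arithmetic triangle groups \cite{Tak,Koi}. We identify their canonical models and show that $P$ is a Heegner point. Then we apply the argument of Kolyvagin \cite{Kol}, in a form that loses nothing at any prime $p\nmid2\ell$.
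\item In Section \ref{sec:Fermat} we deduce Theorem \ref{main:Fermat}.
\end{enumerate}

\section{Computation of the central value}\label{sec:value}

\subsection{The N\'eron model and the period}
Let $\cC/\Z$ be obtained by gluing $y^2+y=x^\ell$ and $v^2+u^{g+1}v=u$ along $u=1/x$, $v=y/x^{g+1}$.

\begin{lemma}\label{lem:model}
The N\'eron model of $J$ is $\mathrm{Pic}^0_{\cC/\Z}$. Its fibres are connected, and $\eta_1,\dots,\eta_g$ is a basis of its invariant differentials. Moreover, $J(\Q)_{\rm tors}=\langle P_0\rangle$.
\end{lemma}
\begin{proof}
The scheme $\cC$ is smooth outside one point of characteristic $\ell$. Near this point it is given by $(2y+1)^2=4x^\ell+1$. The right hand side is an Eisenstein polynomial in $x-1$ if $\ell=5$, and in $x+2$ if $\ell=7$. So $\cC$ is regular, with geometrically integral fibres. By \cite[\S9.5]{BLR} the N\'eron model is $\mathrm{Pic}^0_{\cC/\Z}$. Its invariant differentials are the sections of the dualizing sheaf of $\cC$, and the $\eta_k$ are a basis of these.

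The map $x\mapsto x^\ell$ is bijective on $\F_{3^i}$ for $i\le g$. So $\#J(\F_3)=1+3^g$, which is $10$ or $28$. Finally, $J(\Q)[2]=0$ because $4x^\ell+1$ is irreducible.
\end{proof}

\begin{lemma}\label{lem:period}
Let $t_k=\ell^{-1}B(k/\ell,1-2k/\ell)$, where $B$ is the beta function. The period lattice of $(\eta_k)$ is $\Lambda=t\cdot\Phi(\fl)$. If $V$ is its covolume, then
\[
\Omega=\ell^{(g+1)/2}\prod_k t_k,\qquad V=2^{-g}\ell^{-1/2}\Omega^2 .
\]
\end{lemma}
\begin{proof}
Let $c$ be the path $0\le y\le\infty$, $x\ge0$. On $c$ we have $\eta_k=\ell^{-1}(y^2+y)^{k/\ell-1}dy$, so $\int_c\eta_k=t_k$. The paths $\zeta^jc$ and $\iota\zeta^jc$ form the preimage under $y$ of an arc through the three branch points $0,\infty,-1$. Their complement is a union of discs. Hence the cycles $\zeta^ic-\zeta^jc$ and their images under $\iota$ generate the homology, and $\Lambda=t\cdot\Phi(\fl)$.

The polynomial $4x^\ell+1$ has one real root, so $\#J(\R)[2]=2^g$ and $J(\R)$ is connected. Thus $\Omega$ is the covolume of $\Lambda\cap\R^g=t\cdot\Phi(\fp)$. The lattices $\Phi(\fp)\subset\R^g$ and $\Phi(\fl)\subset\bC^g$ have covolumes $\ell^{(g+1)/2}$ and $2^{-g}\ell^{g+1/2}$.
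\end{proof}

\begin{lemma}\label{lem:theta}
(i) Let $\mathcal Y$ be a smooth proper model of $C$ over a discrete valuation ring. The pullback of the closure of $\Theta$ under the map
\[
\mathcal Y^{g+1}\to\mathrm{Pic}^0_{\mathcal Y},\qquad (Z_i)\mapsto\Big[\sum Z_i-(g+1)\infty\Big]
\]
is the divisor $\sum_{i<j}\{Z_i=\iota Z_j\}$.\\
(ii) In the N\'eron model of $J$ over $\Z[\omega]$, the sections $gP_0$ and $P+gP_0$ do not meet the closure of $\Theta$.
\end{lemma}
\begin{proof}
Let $D\ge0$ have degree $g+1$. Since $\Theta$ is symmetric, $[D-(g+1)\infty]$ lies in $\Theta$ exactly when $h^0(2g\infty-D)>0$. The sections of $\cO(2g\infty)$ are the polynomials in $x$ of degree at most $g$. So on a smooth fibre the condition says that $D\ge Z+\iota Z$ for some $Z$. The pullback in (i) has no vertical component, because the special fibre of $\mathcal Y^{g+1}$ is irreducible and maps onto the Jacobian. If only $Z_1$ varies, the pullback has degree $\Theta\cdot C=g$. Hence all multiplicities are $1$.

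Since $\ell$ is unramified in $\Z[\omega]$, the N\'eron model in (ii) is the base change of $\mathrm{Pic}^0_{\cC/\Z}$. On every fibre, $Q_0$ and $Q_1$ are smooth points, $x$ is a local parameter at $Q_0$, and $x(Q_1)\neq0$. Hence $h^0((2g-1)\infty-gQ_0)=h^0(2g\infty-Q_1-gQ_0)=0$ on every fibre. Now (ii) follows by semicontinuity.
\end{proof}

\begin{proposition}\label{prop:rho}
We have $\varrho(gP_0)=(2\pi)^{-g}\ell^{g/2}\,\Omega$.
\end{proposition}
\begin{proof}
We apply Theorem \ref{thm:Bost} to the torsion point $gP_0$, over a field where $C$ has good reduction everywhere. By Lemmas \ref{lem:model} and \ref{lem:theta}(ii), only the finite places above $\ell$ contribute.

Normalize the valuation at such a place by $v(\ell)=1$. Choose $\alpha$ and $\beta$ with $4\alpha^\ell+1=0$ and $\beta^2=\alpha(\zeta-1)$, so that $v(\beta)=1/(4g)$. The substitution $x=\alpha+\beta^2x'$, $2y+1=2\beta^\ell y'$ gives the smooth model
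\[
y'^2=\prod_{j=0}^{\ell-1}\Big(x'-\frac{\zeta^j-1}{\zeta-1}\Big).
\]
The form $\eta_1\wedge\dots\wedge\eta_g$ is $\beta^{\sum(2k-\ell)}=\beta^{-g^2}$ times a generator for this model. Therefore
\[
h_{\rm Fal}(J)=-\frac g4\log\ell-\frac12\log\frac V{\pi^g}.
\]
The parameter $z=x'^{-1/2}$ at $\infty$ changes sign under $\iota$, and $v(z(Q_0))=1/(4g)$. We apply Lemma \ref{lem:theta}(i) to $(Q_0,\dots,Q_0,\infty)$. Each of the $g(g+1)/2$ pairs contributes $1/(4g)$. Thus Theorem \ref{thm:Bost} reads
\[
0=\frac{g+1}8\log\ell-\frac12\log\varrho(gP_0)+\frac g8\log\ell+\frac14\log V-\frac g4\log2\pi^2 .
\]
So $\varrho(gP_0)=\ell^{(2g+1)/4}V^{1/2}(2\pi^2)^{-g/2}$, and Lemma \ref{lem:period} completes the proof.
\end{proof}

\subsection{The central value as a theta value}
The Riemann form of $\Theta$ is invariant under $\zeta$. So it is a trace form, given by an imaginary generator of the inverse different with prescribed signs. Since totally positive units are squares, we can identify $J(\bC)$ with $\bC^g/\Phi(\cO_K)$ in such a way that $\Theta$ has the Hermitian form
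\[
H(z,w)=2\sum_{k=1}^g|\sigma_k(\delta/\ell)|\,z_k\bar w_k .
\]
We write $a$ for $\Phi(a)$ and $H(a)$ for $H(a,a)$. Then $\operatorname{Im}H(a,b)=-\Tr_{K/\Q}(\delta a\bar b/\ell)$. The semicharacter of $\Theta$ is
\[
\chi(a)=(-1)^{\Tr_{F/\Q}((\zeta+\zeta^{-1})a\bar a)} .
\]
Indeed, both are $\zeta$-invariant semicharacters for $H$ with values $\pm1$, and $\cO_K$ has no $\zeta$-invariant character of order $2$.

The reproducing kernel of the line $H^0(J_\bC,\cO(\Theta))$ is the periodization of the Bargmann kernel $e^{\pi H(z,w)}$. Restricting it to the diagonal gives
\begin{equation}\label{eq:Fourier}
\varrho(z)=\sum_{a\in\cO_K}\chi(a)\,e^{-\pi H(a)/2}\,e(\operatorname{Im}H(a,z)).
\end{equation}

\begin{proposition}\label{prop:L}
We have $L(J,1)=(2\pi)^g\ell^{-2-g/2}\varrho(gP_0)$. Consequently, $L(J,1)=\Omega/\ell^2$.
\end{proposition}
\begin{proof}
For $\tau$ in the product of $g$ upper half planes, put
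\[
\vartheta(\tau)=\sum_{b\in\cO_K}e\big(\Tr(\varpi b\bar b\,\tau/\ell)\big).
\]
Here $\Tr$, and $\Nm$ below, denote the sum and the product of the $g$ coordinates. We sum \eqref{eq:Fourier} over $z\in\langle P_0\rangle=\fl^{-1}/\cO_K$. The points $mP_0$ with $|m|<g$ lie on $\Theta$, so only $\pm gP_0$ contribute on the left. Only $a=\delta b$ with $b\in\cO_K$ contribute on the right. For such $a$,
\[
\chi(a)=e\Big(\Tr\frac{\varpi b\bar b(\zeta+\zeta^{-1})}{2\ell}\Big),\qquad
e^{-\pi H(a)/2}=e\Big(\Tr\frac{\varpi b\bar b\,\Phi(\delta)}{2\ell}\Big).
\]
Since $\zeta+\zeta^{-1}+\delta=2\zeta$, we obtain
\begin{equation}\label{eq:rhotheta}
2\varrho(gP_0)=\ell\,\vartheta(\Phi(\zeta)).
\end{equation}

Next we consider Hecke's Eisenstein series
\[
G(\tau,s)=\sum_{(c,d)\in\cO_F^2/\cO_F^\times,\ d\notin\fp}\frac{\epsilon(d)}{\Nm(\varpi c\tau+d)\,|\Nm(\varpi c\tau+d)|^{2s}} .
\]
The numbers $\varpi c\zeta+d$ fill the order $\Z+\fl^2$, whose unit group is $\cO_F^\times$. So $G(\Phi(\zeta),s)=L(J,1+s)$ by (a).

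The terms with $c=0$ give $L(1+2s,\epsilon_{K/F})$. For $c\ne0$ we apply Poisson summation in $d$ with respect to the lattice $\fp$. Its covolume is $\ell^{(g+1)/2}$ and its dual is $\ell^{-1}\cO_F$. At the frequency $m/\ell$ the Gauss sum is
\[
\sum_{d\bmod\fp}\epsilon(d)e(\Tr(md)/\ell)=\epsilon(m)\,i^g\sqrt\ell .
\]
For $m\neq0$, the Fourier integral at $s=0$ is $(-2\pi i)^g\sgn\Nm(m)\,e(\Tr(\varpi mc\tau/\ell))$ if $mc$ is totally positive, and it is $0$ otherwise. Therefore
\[
G(\tau,0)=L(1,\epsilon_{K/F})+\frac{(2\pi)^g}{\ell^{g/2}}\sum_{\nu\gg0}r(\nu)\,e(\Tr(\varpi\nu\tau/\ell)),\qquad r(\nu)=\sum_{\mathfrak a\mid\nu}\epsilon_{K/F}(\mathfrak a).
\]
The class number formula gives $L(1,\epsilon_{K/F})=(2\pi)^g/(2\ell^{1+g/2})$. The equation $b\bar b=\nu$ has $2\ell\,r(\nu)$ solutions in $\cO_K$, because $K$ has class number one and totally positive units are squares. Hence $G(\tau,0)=L(1,\epsilon_{K/F})\vartheta(\tau)$. The result follows from \eqref{eq:rhotheta} and Proposition \ref{prop:rho}.
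\end{proof}

\section{Height computations}\label{sec:height}

Put $k=\Q(\omega)$. In this section $i_v$ is computed on the N\'eron model over $\Z[\omega]$. Its fibres are connected, so a N\'eron function for $\Theta$ at a finite place $v$ differs from $i_v\log\Nm v$ by a constant \cite[Ch.~11, \S5]{Lan}. We find the sum of all the constants by evaluating at $gP_0$ and using Lemma \ref{lem:theta}(ii). For $R\in J(k)\setminus\Theta$ this gives
\begin{equation}\label{eq:height}
\hh(R)=\frac12\sum_{v\nmid\infty}i_v(R)\log\Nm v+\frac14\log\frac{\varrho(gP_0)^2}{\varrho(R)\varrho(\bar R)} .
\end{equation}

\begin{lemma}\label{lem:max}
For all $z\in J(\bC)$ we have $\varrho(z)\le g\,\varrho(gP_0)$.
\end{lemma}
\begin{proof}
Put $Z(s)=\sum_{a\in\cO_K}e^{-\pi sH(a)}$. Then $\varrho\le Z(1/2)$ by \eqref{eq:Fourier}. Multiplication by $i$ carries our lattice isometrically onto its dual, so $Z(1/2)=2^gZ(2)$. For $a\neq0$, the inequality of arithmetic and geometric means gives $H(a)\ge(2g/\ell)\,\ell^{1/(2g)}>1$. Hence
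\[
Z(2)\le1+e^{-3\pi/2}Z(1/2)\le1+0.009\,Z(1/2).
\]
It follows that $Z(1/2)<4.15$ for $g=2$, and $Z(1/2)<8.63$ for $g=3$.

For $0<a,b\le1$ we have $B(a,b)\ge a^{-1}+b^{-1}-1$, by integrating $(u^{a-1}-1)((1-u)^{b-1}-1)\ge0$. By Lemma \ref{lem:period} and Proposition \ref{prop:rho}, $\varrho(gP_0)=(2\pi)^{-g}\sqrt\ell\prod_jB(j/\ell,1-2j/\ell)$. For $\ell=5$ and $\ell=7$ respectively, this is at least
\[
\frac{\sqrt5}{(2\pi)^2}\cdot\frac{17}3\cdot\frac{13}2>2.08,\qquad
\frac{\sqrt7}{(2\pi)^3}\cdot\frac{37}5\cdot\frac{29}6\cdot\frac{25}3>3.17 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
Let $R\in J(k)$ be a nonzero point that reduces to $0$ modulo $\sqrt{-3}$. Then $\hh(R)>g/10$.
\end{proposition}
\begin{proof}
Let $v=(\sqrt{-3})$. If $nR\notin\Theta$, then \eqref{eq:height} and Lemma \ref{lem:max} give
\begin{equation}\label{eq:lower}
\hh(R)\ge\frac1{2n^2}\log\frac{3^{i_v(nR)}}g .
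\end{equation}
Write $R=[D-r\infty]$, where $1\le r\le g$ and $D\ge0$ is $k$-rational and contains neither $\infty$ nor a divisor $Z+\iota Z$. The affine Weierstrass points have degree $\ell$ over $k$, so they do not occur in $D$. By Lemma \ref{lem:theta}(i), $nR\notin\Theta$ whenever $nr\in\{g,g+1\}$.

Suppose $r=g$, and take $n=1$. By Riemann's singularity theorem, $\Theta$ has multiplicity $h^0((g-1)\infty)$ at $0$, which is $g-1$ for $g\in\{2,3\}$. So a local equation of its closure lies in the $(g-1)$-th power of the ideal of the zero section, and $i_v(R)\ge g-1$. Now \eqref{eq:lower} gives $\hh(R)\ge\frac12\log\frac32>0.2$ for $g=2$, and $\hh(R)\ge\frac12\log3$ for $g=3$.

Suppose $r=1$, and take $n=g$. Then $D$ is a $k$-rational point congruent to $\infty$. Lemma \ref{lem:theta}(i), applied to $(D,\dots,D,\infty)$, gives $i_v(gR)\ge g(g+1)/2$. So $\hh(R)\ge\frac18\log\frac{27}2$ for $g=2$, and $\hh(R)\ge\frac1{18}\log243$ for $g=3$. Both numbers exceed $0.3$.

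Finally, suppose $g=3$ and $D=Z_1+Z_2$, and take $n=2$. Then $R=[Z_1-\iota Z_2]$. The Abel--Jacobi map is a closed immersion over $\Z_3$, so $Z_1\equiv\iota Z_2$ modulo $\sqrt{-3}$. This pair occurs four times in $(Z_1,Z_1,Z_2,Z_2)$. Hence $i_v(2R)\ge4$ and $\hh(R)\ge\frac18\log27>0.3$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\hh(P)<3/2$.
\end{proposition}
\begin{proof}
Let $\mu_j$ be the probability measure on $C(\bC)$ proportional to $i\eta_j\wedge\bar\eta_j$, and put $\mu=g^{-1}\sum_j\mu_j$. The $\eta_j$ are orthogonal, since they have different eigenvalues under $\zeta$. So the curvature form of $\Theta$ restricts to $g\mu$ on $C$.

By Lemma \ref{lem:theta}(i), the pullback of $\Theta$ under $Q\mapsto[Q-\infty]+gP_0$ is $g\cdot\iota Q_0$. Also $\operatorname{div}(y+1)=\ell\cdot\iota Q_0-\ell\infty$. Therefore
\[
\frac12\log\frac{\varrho(gP_0)}{\varrho([Q-\infty]+gP_0)}+\frac g\ell\log|y(Q)+1|=\frac g2\int\log|x(Q)-x|\,d\mu .
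\]
Indeed, both sides have Laplacian $2\pi g(\mu-\delta_\infty)$, where $\delta_\infty$ is the Dirac mass, and both are $\frac g2\log|x(Q)|+o(1)$ at $\infty$. We evaluate at $Q_1$ and $\bar Q_1$, where $|y+1|=1$. By \eqref{eq:height} and Lemma \ref{lem:theta}(ii),
\[
\hh(P)=\hh(P+gP_0)=\frac g2\int\log|1+x|\,d\mu=\frac g{2\ell}\int\log|1+x^\ell|\,d\mu
\le\frac{g\log2}{2\ell}+\frac12\sum_j\int\log^+|x|\,d\mu_j .
\]
On the $x$-line, $\mu_j$ has density proportional to $|x|^{2j-2}/|4x^\ell+1|$. For $|x|\ge1$ we have $3|x|^\ell\le|4x^\ell+1|\le5|x|^\ell$. Hence
\[
\int\log^+|x|\,d\mu_j\le\frac53\cdot\frac{\int_1^\infty r^{2j-1-\ell}\log r\,dr}{\int_1^\infty r^{2j-1-\ell}\,dr}=\frac5{3(\ell-2j)} .
\]
So $\hh(P)\le\frac3{14}\log2+\frac56\big(1+\frac13+\frac15\big)<\frac32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:Heegner}(i)]
Suppose $P=pP'$ with $P'\in J(k)$. Then $P'+\bar P'\in J(\Q)[p]=0$. Conjugation acts trivially modulo $\sqrt{-3}$, so $R=2P'$ reduces to $0$. We have $pR=2P=[Q_1-\iota Q_1]\neq0$.

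If $p=3$, then $3R$ reduces to $0$ modulo $(\sqrt{-3})^2$, and hence $Q_1\equiv\iota Q_1$ modulo $3$. This is false, because their $y$-coordinates differ by $\sqrt{-3}$.

Otherwise, Propositions \ref{prop:lower} and \ref{prop:upper} give $g/10<\hh(R)<6/p^2$. This is impossible for $g=2$, $p\ge7$, and for $g=3$, $p\ge5$.
\end{proof}

\section{Computation of the Selmer groups}\label{sec:Selmer}

\subsection{Descent at $\ell$ and at $2$}
We use the description of descent maps by functions on the curve, as in \cite{Sch}.

\begin{proposition}[Faddeev]\label{prop:ell}
The group $J(K)$ is finite and $\Sha(J/\Q)[\ell]=0$.
\end{proposition}
\begin{proof}
We include a short proof. The Selmer group $\Sel_\delta(J/K)$ consists of the classes in $K^\times/K^{\times\ell}$ that are everywhere locally of the form $y(D)$, with $D$ a divisor of degree $0$. These classes are unramified outside $\fl$. We claim that at $\fl$ they lie in $(1+\delta^g\cO_{K_\fl})K_\fl^{\times\ell}$.

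We may move $D$ away from any finite set. By taking norms, it is enough to show the following for a point $(x,y)$ of $D$. Over an extension of degree at most $2$ of its field, $y^2$ is an $\ell$-th power times an element congruent to $1$ modulo $\delta^g$.

Put $w=2y+1$ and $r=\sqrt{1+4x}$, and recall that $(\ell)=(\delta)^{2g}$. Suppose that $x$ is integral. Then $w^2\equiv r^{2\ell}\pmod\ell$, so $w\equiv r^\ell\pmod{\delta^g}$ for a suitable sign of $r$. Hence $y\equiv(\frac{r-1}2)^\ell$ and $y+1\equiv(\frac{r+1}2)^\ell$ modulo $\delta^g$. One of $y$ and $y+1$ is a unit, and their product is $x^\ell$, so the assertion follows. If $x$ is not integral, then in the same way $w^{-1}\equiv r^{-\ell}\pmod{\delta^g}$, and
\[
\frac{y^2}{x^\ell}=\frac{1-w^{-1}}{1+w^{-1}}\equiv\Big(\frac{1-r^{-1}}{1+r^{-1}}\Big)^\ell\pmod{\delta^g}.
\]
This proves the claim.

Since $K$ has class number one, $\Sel_\delta(J/K)$ lies in the kernel of the map $\cO_K^\times\otimes\F_\ell\to(\cO_K/\fl^g)^\times\otimes\F_\ell$. The source has dimension $g$. The target has dimension $g-1\le2$, and it is generated by $\zeta$ and $\zeta+\zeta^{-1}$. So $\#\Sel_\delta(J/K)\le\ell$. On the other hand, $J(K)[\delta]=\langle P_0\rangle$, so $J(K)/\delta J(K)$ has order $\ell^{1+n}$, where $n$ is the $\cO_K$-rank of $J(K)$. Hence $n=0$ and $\Sha(J/K)[\delta]=0$. The statement over $\Q$ follows because $\ell\nmid[K:\Q]$.
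\end{proof}

\begin{proposition}\label{prop:two}
We have $\Sel_2(J/\Q)=0$.
\end{proposition}
\begin{proof}
Let $A=\Q(\theta)$ with $\theta^\ell=2$. This field has class number one \cite{LMFDB} and unit rank $g$. Since $-\theta^{-2}$ is a root of $4x^\ell+1$, the descent map is
\[
\sum n_i(x_i,y_i)\longmapsto\prod(1+\theta^2x_i)^{n_i},
\]
and $\Sel_2(J/\Q)$ is a group of classes of square norm in $A^\times/A^{\times2}$. These classes have even valuation outside $2\ell$. They also have even valuation at $2$ and $\ell$, because these primes are totally ramified in $A$. So they lie in the group $U$ of units of norm $1$ modulo squares, which has dimension $g$ over $\F_2$.

Let $W=(\F_2[\theta]/(\theta^\ell))^\times\otimes\F_2$. The $g$ elements $1+\theta^j$ with $j<\ell$ odd form a basis of $W$. Reduction modulo $2$ gives a map $U\to W$.

This map kills the Selmer group. Indeed, a line bundle on $\cC_{\Z_2}$ is trivial near the closed point at infinity. So every point of $J(\Q_2)$ is represented by a divisor with all $x_i$ integral. Its image is a quotient of polynomials in $\theta^2$ over $\Z_2$ with constant term $1$, and these are squares modulo $2$.

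It remains to show that $U\to W$ is onto, and therefore injective. The element $\theta-1$ is a unit. The elements $1+\theta$ and $1-\theta+\theta^2$ have norm $3$. For $\ell=7$, the elements $1+\theta^2$, $1+\theta^5$ and $1+\theta-\theta^2$ have norms $5$, $33$ and $55$. For a prime $q\nmid2\ell$ with $q\not\equiv1\pmod\ell$, the field $A$ has exactly one ideal of norm $q$. Hence
\[
\theta-1,\qquad\frac{1-\theta+\theta^2}{1+\theta},\qquad\frac{(1+\theta^2)(1+\theta^5)}{(1+\theta)(1+\theta-\theta^2)}\quad(\text{for }\ell=7)
\]
are units. Their images in $W$ are $1+\theta$, $1+\theta^3$ and $(1+\theta^3)(1+\theta^5)$.
\end{proof}

\subsection{The Fermat curve as a Shimura curve}
Let $B/F$ be the quaternion algebra that is split at the given real place of $F$ and ramified at the other real places. Its finite ramification is $\{\fp\}$ for $\ell=5$ and is empty for $\ell=7$. Let $\cR\subset B$ be a maximal order for $\ell=5$, and an Eichler order of level $\fp$ for $\ell=7$. Let $\cR^1$ be its group of elements of reduced norm $1$.

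In both cases $\cR^1/\{\pm1\}$ is the triangle group $(3,3,\ell)$. For $\ell=5$ this is in \cite{Tak}. For $\ell=7$ the maximal order gives $(2,3,7)$ by \cite{Tak}, and $\cR$ gives its subgroup $(3,3,7)$ of index $8$.

Let $\fP$ be the Jacobson radical of $\cR_\fp$. Then $\fP^2=\fp\cR_\fp$, and $\cR_\fp/\fP$ is $\F_{25}$ or $\F_7\times\F_7$. Hats denote finite adeles and profinite completions. For $i=1,2$ put
\[
\Gamma_i=\cR^1\cap(1+\fP^i),\qquad U_i=\hat F^\times\cdot\{u\in\hat\cR^\times:u_\fp\in1+\fP^i\}.
\]
Let $X_i/F$ be the canonical model of $B_+^\times\backslash\mathcal H\times\hat B^\times/U_i$, where $\mathcal H$ is the upper half plane. We use the following properties of canonical models (see \cite{Shi,Car,Nek}).
\begin{itemize}
\item[(S1)] The curve $X_i$ is connected. Its field of constants is the class field of $F$ belonging to $F_+^\times\mathrm{nrd}(U_i)$. The Hecke correspondences, and the automorphisms coming from the normalizer of $U_i$, are defined over $F$.
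\item[(S2)] Let $M\subset B$ be a CM extension of $F$ that fixes $z\in\mathcal H$. Then the points $[z,b]$ are defined over $M^{\rm ab}$. With a suitable normalization, the Artin symbol of $m\in\hat M^\times$ sends $[z,b]$ to $[z,mb]$.
\item[(S3)] For all but finitely many primes $\fq$ of $F$, the reduction of $T_\fq$ modulo $\fq$ sends a geometric point $\xi$ to the divisor $\Fr\xi+\Nm\fq\cdot\Fr^{-1}\xi$. No diamond operator appears, because $\hat F^\times\subset U_i$.
\end{itemize}

\begin{lemma}\label{lem:Shimura}
The field of constants of $X_2$ is $K$, and $X_2\cong\cF_\ell$ over $K$. Let $z_0\in\mathcal H$ be fixed by an element of $\cR^1$ of order $3$, and put $\xi_1=[z_0,1]$. Then $\xi_1$ has field of definition $L=K(\omega)$. There is a morphism of $F$-schemes $\varphi:X_2\to J_F$ such that $\varphi(\xi_1)=uP$ with $u\in\mu_{2\ell}$.
\end{lemma}
\begin{proof}
The narrow ray class field of $F$ modulo $\fp$ is $K$. By (S1) it is the field of constants of $X_1$ and $X_2$. Since $F$ has narrow class number one, $B_+^\times\cap U_i=F^\times\Gamma_i$. So we may regard $X_i$ as a curve over $K$ with complex points $\Gamma_i\backslash\mathcal H$.

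The norm one group of $\cR_\fp/\fP$ is cyclic of order $6$. By strong approximation, $\Gamma_1$ is normal of index $3$ in $\cR^1/\{\pm1\}$, and $\Gamma_1/\Gamma_2\cong\fP/\fP^2\cong\F_\ell^2$. It follows that $\Gamma_1$ is the triangle group $(\ell,\ell,\ell)$ and that $\Gamma_2$ is its commutator subgroup. The covering $X_2\to X_1$ is Galois over $K$, with group $U_1/U_2\cong\F_\ell^2$.

Let $[z,1]$ be a ramification point of this covering. Then $z$ is fixed by an element of $\Gamma_1$ of order $\ell$, which gives an embedding $\cO_K\subset\cR$. The group $U_2$ contains all elements of $\hat\cO_K^\times$ that are congruent to $1$ modulo $\fl^2$. The ray class group of $K$ modulo $\fl^2$ is trivial. So $[z,1]$ is $K$-rational by (S2).

Thus $X_1$ is a projective line over $K$, with a coordinate $\lambda$ for which the branch points are $0,1,\infty$. By Kummer theory, $K(X_2)$ is generated over $K(\lambda)$ by the $\ell$-th roots of $a\lambda$ and $b(1-\lambda)$, for some $a,b\in K^\times$. The points above $\lambda=1$ and $\lambda=0$ are rational, so $a$ and $b$ are $\ell$-th powers. Hence $X_2\cong\cF_\ell$, with $\lambda=X^\ell$.

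Let $\varphi$ be the composition of $(X,Y)\mapsto(-XY,-X^\ell)\in C_K$ with $C_K\to C_F\subset J_F$. An element of $\cR^1$ of order $3$ permutes $0,1,\infty$ cyclically. So $\lambda(\xi_1)$ is a primitive sixth root of unity. Therefore $\xi_1$ has field of definition $L$, and its image in $C$ is $(-\zeta^j,\omega^{\pm1})$ for some $j$.
\end{proof}

\subsection{Kolyvagin classes and the proof of Theorem \ref{main:hyper}}
Fix a prime $p\nmid2\ell$. Let $q$ be a sufficiently large prime that is congruent to $-1$ modulo $3\ell$ and modulo $p$. Let $\fq\mid q$ be a prime of $F$. It has degree one, and it is inert in $K$ and in $M=F(\omega)$. So $\fQ=\fq\cO_K$ is prime and splits in $L$. We fix a prime of $\bar\Q$ above $\fq$, and denote reduction modulo it by a tilde.

\begin{proposition}\label{prop:class}
There is a class $c\in H^1(K,J)[p]$ that is locally trivial outside $\fQ$ and has the following property. If $\alpha\in\cO_K$ kills the localization $c_\fQ$, then $\alpha$ kills $\frac{q+1}p\tilde P$.
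\end{proposition}
\begin{proof}
The element fixing $z_0$ gives an embedding $\cO_M=\cO_F[\omega]\subset\cR$. Let $\xi_q$ be a point of $T_\fq\xi_1$, and let $L'$ be its field of definition over $M$. By (S2), $L$ and $L'$ are the ring class fields of $M$ of conductors $\fp$ and $\fp\fq$.

If $a$ is a unit of $\cO_F+\fp\cO_M$, then $a/\bar a$ is a root of unity in $M$ congruent to $1$ modulo $\fp$. Since $\zeta\notin M$, we get $a\in F$. Therefore
\[
G=\Gal(L'/L)\cong(\cO_M/\fq)^\times/(\cO_F/\fq)^\times
\]
is cyclic of order $q+1$. It permutes the points of $T_\fq\xi_1$ simply transitively. The extension $L'/L$ is totally ramified above $\fq$ and unramified outside $\fp\fq$.

Consider the morphism $X_2\to J$ that sends $\xi$ to the sum of the values of $\varphi$ on $T_\fq\xi$. By (S3) and (c), its reduction modulo $\fQ$ is $\xi\mapsto(\Fr+q\Fr^{-1})\varphi(\xi)=0$. By rigidity the morphism is constant. Its value lies in the finite group $J(K)$ and reduces to $0$, so it is $0$. Hence $R=\varphi(\xi_q)\in J(L')$ has trace $0$ to $L$.

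Choose a generator $\sigma$ of $G$. There is a cocycle $d:G\to J(L')$ with $d(\sigma)=R$. We view its class in $H^1(L,J)$, and put
\[
c=\frac{q+1}p\operatorname{Cor}_{L/K}(d)\in H^1(K,J)[p].
\]
At a finite place not dividing $\fl\fQ$, the class $d$ is unramified and $J$ has good reduction. So $d$ is trivial there, by Lang's theorem. The group $H^1(K_\fl,J)[p]$ is dual to $J(K_\fl)/p$. It has order $\#J(K_\fl)[p]$, which is $1$ by (b). So $c$ is locally trivial outside $\fQ$.

Since $\fQ$ splits in $L$, we can compute $c_\fQ$ after restriction to $L$. Let $j\in\Gal(L'/K)$ be nontrivial on $L$. Then $j$ is nontrivial on $M$, so it acts on $G$ by inversion. The restriction of $\operatorname{Cor}(d)$ is $d+jd$, which is the cocycle
\[
\sigma\longmapsto R-j\sigma^{-1}R .
\]
The points $\xi_1$ and $j\xi_1$ reduce to points over $\F_{q^2}$. By (S3), every point of $T_\fq\xi_1$ reduces to $\Fr\tilde\xi_1$, and similarly for $j\xi_1$. We have $\varphi(j\xi_1)=-uP$. So the two terms add up, and the value of the cocycle at $\sigma$ reduces to
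\[
2\Fr(u\tilde P)=-2\bar u\tilde P .
\]
Let $L'_w$ be the completion of $L'$ at our prime. Its Galois group over $K_\fQ$ is $G$, which acts trivially on the residue field. So reduction gives an $\cO_K$-linear map from the subgroup $H^1(G,J(L'_w))$ of $H^1(K_\fQ,J)$ to $\mathrm{Hom}(G,J(\F_{q^2}))$. It sends $c_\fQ$ to the homomorphism $\sigma\mapsto-2\bar u\,\frac{q+1}p\tilde P$. The point $\frac{q+1}p\tilde P$ is killed by $p$, because $\Fr^2=-q$. Since $p$ is odd, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:Heegner}(ii)]
Suppose that $s\in\Sel_p(J/\Q)$ is nonzero. Let $\kappa\in H^1(\Q(\omega),J[p])$ be the Kummer class of $P$. It is nonzero by part (i).

Put $N=L(J[p])$. The extension $L/K$ is unramified at $\fl$, so $J(L)[p]=0$ by (b). The group $\Gal(N/L)\subset(\cO_K/p)^\times$ has order prime to $p$. Hence $s$ and $\kappa$ restrict to nonzero homomorphisms $G_N\to J[p]$, where $G_N=\Gal(\bar\Q/N)$.

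The first homomorphism is $G_\Q$-equivariant, and the second is equivariant up to the character of $\Q(\omega)$. So their images are $G_\Q$-stable. By (b) the images are $\cO_K$-submodules of $J[p]\cong\cO_K/p$. Since $\Gal(K/\Q)$ is transitive on the primes above $p$, both homomorphisms are surjective.

Let $\tau$ be a complex conjugation. Fix a prime $\fr\mid p$ of $F$, and let $e_\fr\in\cO_F/p$ be its idempotent. Multiplication by $\delta$ interchanges the two eigenspaces of $\tau$ on $J[\fr]$, so both are nonzero. A group is not the union of two proper subgroups. Hence there is $\gamma\in G_N$ such that
\begin{equation}\label{eq:gamma}
e_\fr(1+\tau)s(\gamma)\ne0,\qquad e_\fr(1-\tau)\kappa(\gamma)\ne0 .
\end{equation}
By Chebotarev's theorem, we can choose a prime of $\bar\Q$ above an arbitrarily large $q$ whose Frobenius agrees with $\tau\gamma$ on the extension of $N$ cut out by $s$ and $\kappa$. Since $N$ contains $\mu_{3\ell}$ and $\mu_p$, the prime $q$ satisfies the congruences above. The Frobenius at $\fQ$ is $\phi=(\tau\gamma)^2$. We have
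\[
s(\phi)=(1+\tau)s(\gamma),\qquad(1-\tau)\kappa(\gamma)=\kappa(\phi)=-\frac{q+1}p\tilde P .
\]
In the last equality we identify $J[p]$ with its reduction and use $\Fr^2=-q$.

Evaluation of Kummer classes at $\phi$ identifies $J(K_\fQ)/p$ with $J[p]$. The element $e_\fr s(\phi)$ is nonzero and fixed by $\tau$. Its annihilator in $\cO_K$ is therefore stable under conjugation, and so equals $\fr\cO_K$. Thus the localizations of the classes $\alpha s\in\Sel_p(J/K)$, with $\alpha\in\cO_K$, cover $e_\fr(J(K_\fQ)/p)$.

Let $c$ be the class of Proposition \ref{prop:class}. By global reciprocity, all these localizations are orthogonal to $c_\fQ$ under the Tate pairing
\[
J(K_\fQ)/p\times H^1(K_\fQ,J)[p]\to\Z/p\Z .
\]
This pairing is perfect, and $\cO_F$ is self-adjoint for it. Hence $e_\fr c_\fQ=0$. By Proposition \ref{prop:class} we get $e_\fr\frac{q+1}p\tilde P=0$, which contradicts \eqref{eq:gamma}.
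\end{proof}

\begin{proof}[Proof of Theorem \ref{main:hyper}]
Lemma \ref{lem:model} and Proposition \ref{prop:ell} give the Tamagawa numbers and the group $J(\Q)$. Propositions \ref{prop:ell} and \ref{prop:two} and Theorem \ref{main:Heegner}(ii) show that $\Sha(J/\Q)[p]=0$ for every prime $p$. Since $J$ is principally polarized, BSD predicts $L(J,1)=\Omega/\ell^2$. This is Proposition \ref{prop:L}.
\end{proof}

\section{Fermat curves}\label{sec:Fermat}

The validity of BSD is invariant under isogeny \cite{Tat} and under restriction of scalars \cite{Mil}. The Jacobian of $\cF_\ell$ is isogenous over $\Q$ to the product of the Jacobians of the curves $y^\ell=x(1-x)^s$, for $1\le s\le\ell-2$ (cf. \cite[\S2]{GR}). For $s\in\{1,g,\ell-2\}$ this curve is isomorphic to $C$ over $\Q$. The only other cases are $\ell=7$ and $s\in\{2,4\}$, which give the Klein quartic.

\begin{lemma}\label{lem:Klein}
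For $s\in\{2,4\}$, BSD holds for the Jacobian $J'/\Q$ of $y^7=x(1-x)^s$.
\end{lemma}
\begin{proof}
Let $E=X_0(49)$, which has complex multiplication by the integers of $\Q(\sqrt{-7})$. Up to complex conjugation, the Jacobi sum character of $J'$ sends $(a)$ to $\Nm_{K/\Q(\sqrt{-7})}(a)$ for $a\equiv1\pmod{\fl^2}$. This is the character of $E/K$. By Faltings' theorem, $J'$ is isogenous to $\mathrm{Res}_{F/\Q}E$. The field $K(E_{\rm tors})$ is abelian over $\Q(\sqrt{-7})$. In this situation, \cite[Corollary 2]{BF} states that BSD holds for $E/F$ provided that $L(E/F,1)\ne0$.

It is classical that $L(E,1)=\Omega_E/2$, where $\Omega_E$ is the least positive real period. It remains to treat the twists by the two cubic characters modulo $7$. Their central values are complex conjugates of each other. Let $f$ be the newform of $E$, and put $m(r)=\operatorname{Re}\big(2\pi i\int_{i\infty}^rf\,dz\big)$. This function is even. Since $a_7(f)=0$, we have $\sum_{a=1}^6m(a/7)=-m(0)=-\Omega_E/2$.

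If the twisted values vanish, then Birch's formula shows that all $m(a/7)$ with $1\le a\le6$ are equal. So they equal $-\Omega_E/12$. On the other hand, the cusps $a/7$ are torsion points of $E(K)$. Their order is prime to $3$, because $29$ splits completely in $K$ and $\#E(\F_{29})=28$. Hence $m(a/7)/\Omega_E$ is $3$-integral, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:Fermat}]
Let $A$ be the Jacobian of $\cF_\ell$. By Theorem \ref{main:hyper} and Lemma \ref{lem:Klein}, BSD holds for $A/\Q$. Let $k$ be a subfield of $K$. The rational Tate module of $A$ is induced from $K$, so it is unchanged when twisted by a character of $\Gal(k/\Q)$. Hence $\mathrm{Res}_{k/\Q}A$ is isogenous to $A^{[k:\Q]}$, and BSD holds for $A/k$.
\end{proof}

\end{document}
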